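\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}

\def\q{\hspace*{\fill}$\Box$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\|#1\|}
\newcommand{\ul}{\underline}

\begin{document}

\title{Multicolor bipartite Ramsey numbers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $br^k(H)$ be the least $N$ for which $K_{N,N}$ cannot be edge-colored with $k$ colors without a monochromatic $H$. Yan and Peng completed the two-color problem for cycles, Ai and Yin found $br^3(C_{2n})$ for large $n$, and Buci\'c, Letzter and Sudakov found $br^4(C_{2n})$ asymptotically. For no $k\ge5$ was the leading coefficient known. We prove that $br^k(C_{2n})=(2k-\frac72+o(1))n$ for every fixed $k\ge17$, the value predicted by Buci\'c, Letzter and Sudakov. This follows from an exact result: for all $k\ge17$ and $n\ge2$, the $k$-color bipartite Ramsey number of a connected matching with $n$ edges is $\lfloor(2k-\frac72)(n-1)\rfloor+1$.
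\end{abstract}

\section{Introduction}

For bipartite graphs $H_1,\dots,H_k$, write $br(H_1,\dots,H_k)$ for the least $N$ such that, however the edges of $K_{N,N}$ are colored with $1,\dots,k$, some color $i$ contains $H_i$. When every $H_i$ equals $H$ we write $br^k(H)$. Let $P_n$ and $C_n$ be the path and the cycle on $n$ vertices. The subject began with the two-color problem for paths, solved by Gy\'arf\'as and Lehel \cite{GL} and by Faudree and Schelp \cite{FS}. For cycles, the following is known for at most four colors.

\begin{theo}\label{few}
(i) (Yan--Peng \cite{YP}) For $n,m\ge5$, $br(C_{2n},C_{2m})$ equals $n+m-1$ if $n\ne m$, and $2n$ if $n=m$.

(ii) (Ai--Yin \cite{AY}) $br^3(C_{2n})=3n$ for all sufficiently large $n$.

(iii) (Buci\'c--Letzter--Sudakov \cite{BLS1}) $br^4(C_{2n})=(5+o(1))n$.
\end{theo}

The asymptotic form of (ii) is due to Buci\'c, Letzter and Sudakov \cite{BLS}, and Luo and Peng \cite{LP} extended it to unequal lengths. With more colors, the best bounds have differed in the leading term. The general lower bound below is due to DeBiasio, Gy\'arf\'as, Krueger, Ruszink\'o and S\'ark\"ozy \cite{DGKRS}, and the other bounds are from \cite{BLS1}.

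\begin{theo}(\cite{BLS1}, \cite{DGKRS})\label{known}
For fixed $k\ge5$,
$$(2k-4)(n-1)<br^k(C_{2n})\le(2k-3+o(1))n.$$
Moreover $br^k(C_{2n})\le(2k-\frac72+\frac1{k-2}+o(1))n$ for $k\ge8$, and $br^5(C_{2n})\ge(\frac{13}2-o(1))n$.
\end{theo}

The five-color example was found with a computer, and the authors of \cite{BLS1} were unable to extend it to any larger $k$. They nevertheless suggested that the following may hold.

\begin{con}(\cite{BLS1})\label{conj}
$br^k(C_{2n})=(2k-\frac72+o(1))n$ for every fixed $k\ge5$.
\end{con}

We improve both the lower and the upper bound, and prove Conjecture \ref{conj} for all but twelve values of $k$.

\begin{theo}\label{main}
For every fixed $k\ge17$,
$$\left\lfloor\left(2k-\tfrac72\right)(n-1)\right\rfloor+1\le br^k(P_{2n})\le br^k(C_{2n})\le\left(2k-\tfrac72+o(1)\right)n.$$
\end{theo}

A matching is {\em connected} if it lies in one component. Let $cm^k(n)$ be the least $N$ such that every $k$-edge-coloring of $K_{N,N}$ has a monochromatic connected matching with $n$ edges. Theorem \ref{main} is a consequence of the following exact result.

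\begin{theo}\label{cm}
For all $k\ge17$ and $n\ge2$,
$$cm^k(n)=\left\lfloor\left(2k-\tfrac72\right)(n-1)\right\rfloor+1.$$
\end{theo}

Both theorems are proved in Section \ref{sec2}. Three lemmas used there, one of which is the construction, are proved in Section \ref{sec3}.

\medskip
{\bf Notations.} We write $G(X,Y)$ for a bipartite graph with sides $X$ and $Y$. When vertices have weights, $\wt U$ is the total weight of a vertex set $U$, and the weight of an edge is the product of the weights of its ends. For a set $H$ of edges, $e(H)$ is its total weight, and $d_H(v)$ is the total weight of the neighbors of $v$ in $H$. Finally, $x^+=\max\{x,0\}$.

\section{Proofs of Theorems \ref{main} and \ref{cm}}\label{sec2}

We first outline the upper bound. Scale the vertices so that every monochromatic component has a vertex cover of weight at most $1$. Counting edges bounds the number of big components from above, and counting the covers through each vertex bounds it from below. In a suitably chosen counterexample these bounds meet at $7k-13$, with little room to spare (Lemma \ref{count}). Since $7k-13$ components cannot be shared out well enough between the two sides, some color consists essentially of four stars (Lemma \ref{color}). We delete their centers. Apart from a few uncolored edges, this leaves a counterexample with $k-1$ colors, to which the same lemmas apply. Comparing the two counterexamples shows that the edges between the deleted centers cannot all be colored.

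Several ingredients come from Buci\'c, Letzter and Sudakov \cite{BLS1}: the use of K\"onig's theorem, the double counting involving vertices that lie in only one cover, and the deletion of covers to remove a color. Our reweighting steps are a form of Zykov symmetrization. Weighted colorings are also used in \cite{AY}.

The lower bound is the following lemma.

\begin{lemma}\label{lower}
Let $k\ge17$, $m\ge1$ and $N=\lfloor(2k-\frac72)m\rfloor$. There is a $k$-edge-coloring of $K_{N,N}$ in which every monochromatic component has a vertex cover of size at most $m$.
\end{lemma}

To pass to cycles we use the connected matching method of {\L}uczak \cite{Luczak}, in the form given in \cite[Section 3]{BLS1}; see also Letzter \cite{letz}.

\begin{theo}(\cite{BLS1}, \cite{letz})\label{transfer}
Fix $k$ and $\gamma>0$. If $cm^k(n)\le\gamma n$ for all large $n$, then $br^k(C_{2n})\le(\gamma+o(1))n$.
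\end{theo}

{\bf Systems.} Let $h\ge16$ and $E=h-\frac72$. Consider a complete bipartite graph $G(X,Y)$ with vertex weights in $(0,1]$. The edges in a set $H$ are uncolored, and the others are colored with $h$ colors. For each color, $X\cup Y$ is partitioned into (possibly empty) {\em pieces} so that every edge of that color lies inside a piece. Pieces of different colors are always regarded as distinct. The edges of a piece $C$ are the edges of its own color inside it, and $e(C)$ is their weight. Put
$$K=\wt{C\cap X},\qquad L=\wt{C\cap Y},\qquad \nu=K-1,\qquad \mu=L-1.$$
The piece is {\em small} if $K<1$ and $L<1$, and {\em big} otherwise. Each big piece is given a {\em cover} $A_C\cup B_C$ meeting all its edges, where $A_C\subseteq C\cap X$ and $B_C\subseteq C\cap Y$. Small pieces have no cover. For a big piece put
$$a=\wt{A_C},\quad b=\wt{B_C},\quad \bar a=1-a,\quad \bar b=1-b,\quad z=K-a,\quad w=L-b,$$
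$$o=(a+b-1)^+,\qquad \ell=(1-a-b)^+,\qquad \eps=K+L-e(C)-1+Eo.$$
For a small piece put $o=\ell=0$ and $\eps=K+L-e(C)$. We write $\eps(C)$, $\mu(C)$ and so on when the piece must be specified, and $\eps_i$, $\mu_i$, $A_i$ and so on for a piece $C_i$.

Define $\alpha,\beta$ by $\wt X=2h-\frac72+\alpha$ and $\wt Y=2h-\frac72+\beta$. Let $O$ be the sum of $o$ over all pieces. The vertices incident with $H$ form a subset of $X$ and a subset of $Y$; let $\theta$ be the larger of their two weights. These data form an {\em $h$-system} if:

\begin{itemize}
\item[(S1)] every big piece has $a,b\le1$, and has $a+b\le\min\{K,L\}$ if $\min\{K,L\}<1$;
\item[(S2)] $\alpha>0$, $\beta>0$ and $O\le\alpha+\beta$;
\item[(S3)] $\theta+e(H)\le\frac14$.
\end{itemize}

When we delete or reweight vertices, a piece that stays big keeps what remains of its cover. If this cover is heavier than a side of the piece of weight less than $1$, we replace it by that side. A piece that becomes big will always have a side of weight less than $1$, and this side becomes its cover. Such new covers have $o=0$ and contain no vertex of weight $1$.

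Call a big piece an {\em $X$-piece} if $w\ge1$, and a {\em $Y$-piece} if $z\ge1$. All statements about systems remain true with the sides exchanged.

\begin{fact}\label{piece}
A small piece has $\eps\ge K+L-KL\ge\max\{K,L\}$. Any piece with $L<1$ has $\eps+\ell\ge(1-L)K$. A big piece satisfies the following.

(a) $\eps\ge\bar a\mu+\bar bz+Eo=\bar b\nu+\bar aw+Eo\ge0$.

(b) If it is both an $X$-piece and a $Y$-piece, then $\eps\ge\frac34$.

(c) If it is not an $X$-piece, then $\eps\ge\mu^+$.

(d) If $\mu\ge0$, then $\eps\ge b\min\{\mu,E\}+\bar bz\ge\min\{\mu,E,z\}$.
\end{fact}
{\em Proof of Fact \ref{piece}.} The first two assertions follow from $e(C)\le KL$, since a big piece with $L<1$ has $\ell\ge1-L$ by (S1).

For a big piece $e(C)\le KL-zw$, so $\eps\ge zw-\mu\nu+Eo$. This equals both expressions in (a), and one of $\mu,\nu$ is nonnegative. In (b) we have $\mu\ge b$, so $\eps\ge1-ab+o$, while $ab\le(1+o)^2/4\le\frac14+o$. Part (d) follows from (a) and $\bar a+o\ge b$. In (c) we may assume $\mu>0$. We have $z\ge\bar a\ge b-o$ if $K\ge1$, and $z\ge b$ by (S1) if $K<1$. As $\mu+\bar b=w<1$, part (a) gives $\eps\ge(b-o)w+Eo\ge bw\ge w+b-1=\mu$.\q

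If $x\in C\cap X$ is not in a cover of $C$, then its neighbors in the color of $C$ have weight at most $1$. Summing over the colors, and arguing likewise for $y\in Y$, gives
\begin{equation}\label{deg}
\sum_{C:\,x\in A_C}\mu(C)\ge E+\beta-d_H(x),\qquad \sum_{C:\,y\in B_C}\nu(C)\ge E+\alpha-d_H(y).
\end{equation}
In particular every vertex lies in a cover. Call a vertex {\em lonely} if it lies in only one cover, and {\em special} if it is lonely and has weight $1$. The {\em color} of a lonely vertex is the color of the piece whose cover contains it. If $\Lambda$ is the total weight of the lonely vertices, then
\begin{equation}\label{cap}
\sum_{C\ {\rm big}}(a+b)\ge2(\wt X+\wt Y)-\Lambda=8h-14+2(\alpha+\beta)-\Lambda.
\end{equation}
A system is {\em tidy} if every color that has a lonely vertex has a special vertex.

\begin{lemma}\label{count}
In a tidy $h$-system, each color has exactly one lonely vertex, and it is special. There are exactly $7h-13$ big pieces. Summing over all pieces, $\sum\eps<\frac34+e(H)$ and $\sum\ell<1$.
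\end{lemma}

\begin{lemma}\label{color}
Suppose that no piece of a tidy $h$-system is both an $X$-piece and a $Y$-piece. After possibly exchanging the sides, there are a color $c$, distinct big pieces $C_1,C_2,C_3,C_4$ of color $c$, and a number $\tau\ge0$ such that:

(i) $\mu_1,\mu_2\ge E-1$, $\nu_3,\nu_4\ge3$, and $A_2$ consists of the special vertex of color $c$;

(ii) $\tau$ is at most the sum of $\eps$ over the big pieces of the other colors;

(iii) $\tau+\bar b_3+\bar b_4>\frac12-\theta+\sum L(C)$, where the sum is over the remaining pieces of color $c$.
\end{lemma}

\begin{coro}\label{smallp}
In a tidy system, the union of all small pieces has weight less than $\frac12$ on each side.
\end{coro}
{\em Proof of Corollary \ref{smallp}.} The sum of $\eps$ over the big pieces exceeds $\frac12-\theta$. This follows either from Fact \ref{piece}(b), or from Lemma \ref{color} and $\eps_i\ge\bar b_i\nu_i\ge\bar b_i$ for $i=3,4$. By Lemma \ref{count} and (S3), the sum of $\eps$ over the small pieces is less than $\frac14+\theta+e(H)\le\frac12$. Each small piece has $K,L\le\eps$.\q

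{\em Proof of Theorem \ref{cm}.} Put $m=n-1$. Lemma \ref{lower} gives the lower bound. Suppose that $N>(2k-\frac72)m$ and that some $k$-edge-coloring of $K_{N,N}$ has no monochromatic connected matching with $m+1$ edges. Give every vertex weight $1/m$, and take the monochromatic components as pieces, with minimum vertex covers. By K\"onig's theorem this is a $k$-system with $H=\emptyset$. Call a $k$-system with $H=\emptyset$ {\em minimal} if, among all such systems, it has the fewest vertices of weight less than $1$.

\begin{claim}\label{sym}
In a minimal system every lonely vertex is special. In particular, the system is tidy.
\end{claim}
{\em Proof.} Suppose that $x\in A_C$ is lonely and has weight less than $1$. Delete the other vertices of $A_C$ and give $x$ weight $1$. Then $\wt X$ increases by the old value of $\bar a(C)$. The number $o(C)$ increases by at most as much, and $o$ increases for no other piece. So we obtain a system with fewer vertices of weight less than $1$, a contradiction.\q

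\begin{claim}\label{thin}
Some minimal system has $K,L\ge\frac14$ for every big piece.
\end{claim}
{\em Proof.} Suppose that a big piece $T$ of a minimal system has $L(T)<\frac14$. Take $T\cap Y$ as its cover. The system is still minimal, so Lemma \ref{count} applies, and no vertex of $B_T$ is lonely. If each of them lay in at least three covers, then the count in (\ref{cap}) would give the other $7k-14$ covers total weight at least $7k-14+2(\alpha+\beta)>7k-14+O$. This is impossible. So some $y\in B_T$ lies in exactly one other cover, say that of $D$.

Every big piece has $\bar b\nu\le\eps<\frac34$. Hence $\nu(T)<1$, so $\nu(D)>E-1>1$ by (\ref{deg}), and therefore $b(D)>\frac14$. Thus $\wt{B_D\setminus B_T}>\frac14-L(T)$. Move weight $\frac14-L(T)$ from $B_D\setminus B_T$ to $y$, keeping all weights positive. Now $T$ has $L=b=\frac14$, and no other cover has gained weight. Only vertices of weight less than $1$ were changed, so the new system is minimal. Since $\ell(T)=\frac34$, Lemma \ref{count} gives $\ell<\frac14$ for every other big piece, and the claim follows from (S1).\q

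Fix a system $\mathcal S$ as in Claim \ref{thin}. It has $\sum\eps<\frac34$, so no piece is both an $X$-piece and a $Y$-piece. Apply Lemma \ref{color}, and write $A_2=\{s\}$. A fifth big piece of color $c$ would give $\sum\eps\ge\tau+\bar b_3+\bar b_4>\frac34$. So all other pieces of color $c$ are small. Also,
\begin{equation}\label{quarter}
\sum_{C\ {\rm of\ color}\ c}\eps(C)-\bar b_3-\bar b_4<\tfrac34-\tau-\bar b_3-\bar b_4<\tfrac14.
\end{equation}

Put $V=A_1\cup B_3\cup B_4$. Delete $V\cup\{s\}$, leaving sides $X'$ and $Y'$, and regard the remaining edges of color $c$ as a set $H'$ of uncolored edges. Restrict the pieces of the other colors to $X'\cup Y'$, and call the result $\mathcal S'$.

\begin{claim}\label{sub}
$\mathcal S'$ is a tidy $(k-1)$-system.
\end{claim}
{\em Proof.} Condition (S1) holds by our convention on covers. Each side has lost weight at most $2$ and $O$ has not increased, so (S2) holds.

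The edges of $H'$ in a piece of color $c$ lie between two sets, of weights $p$ and $q$ say. For $C_1$ and $C_2$ take $(p,q)=(z,b)$. Here $z<1$, and Fact \ref{piece}(d) gives $\eps\ge2q+(1-q)p$. For $C_3$ and $C_4$ take $(p,q)=(w,a)$. Here $w<1$, and Fact \ref{piece}(a) gives
$$\eps-\bar b\ge2(\bar b+o)+\bar aw\ge2q+(1-q)p.$$
In both cases $2q+(1-q)p\ge\max\{p,q\}+pq$. For a small piece take $(p,q)=(K,L)$. Then $p,q<\frac14$ by (\ref{quarter}), so again $\eps\ge p+q-pq\ge\max\{p,q\}+pq$. Summing over the pieces and using (\ref{quarter}) proves (S3).

The special vertices of the other $k-1$ colors have not been deleted and have entered no new cover. So they are special in $\mathcal S'$, with the same colors.\q

A piece of $\mathcal S$ of color other than $c$ {\em survives} if its restriction is big, and is {\em lost} otherwise. By Lemma \ref{count}, exactly $7k-20$ pieces survive. Let $O_1$ and $O_2$ be the sums of $o$ over the surviving and the lost pieces. From now on, covers and all parameters are those of $\mathcal S$ unless stated otherwise. Call a vertex of $V\cup\{s\}$ {\em free} if it is in the cover of no surviving piece. Note that $s$ is free.

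\begin{claim}\label{free}
The free vertices of $V$ have total weight greater than $2+O_2$.
\end{claim}
{\em Proof.} Let $\rho$ be the weight of the vertices of $V$ that are not free. The covers of $\mathcal S'$ have total weight at most $7k-20+O_1-\rho$. By (\ref{cap}) and Lemma \ref{count}, they have total weight at least
$$2(\wt{X'}+\wt{Y'})-(k-1)=7k-15+2(\alpha+\beta)-2\wt V.$$
Since $\wt V\le3$ and $O_1+O_2<2(\alpha+\beta)$, we get $\wt V-\rho>2+O_2$.\q

Thus each of $A_1$, $B_3$, $B_4$ contains a free vertex, and the free vertices of $B_3\cup B_4$ weigh more than $1$. Let $i(v)$ be the number of lost pieces containing $v$.

\begin{claim}\label{three}
If $x\in A_1$, $y_3\in B_3$ and $y_4\in B_4$ are free, then $i(s)+i(x)\le3$ and $i(y_3)+i(y_4)\le3$.
\end{claim}
{\em Proof.} As $s$ and $x$ are in different pieces of color $c$, every vertex of $Y'$ is joined to one of them in another color. Let $v\in\{s,x\}$. In each surviving piece containing $v$, the neighbors of $v$ weigh at most $1$. In a lost piece, its neighbors in $Y'$ lie in a small piece of $\mathcal S'$. By Corollary \ref{smallp},
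$$2k-\tfrac{11}2<\wt{Y'}<2(k-1)-i(s)-i(x)+\tfrac12.$$
So $i(s)+i(x)<4$. The second inequality is proved in the same way, using $X'$.\q

No edge between $A_1\cup\{s\}$ and $B_3\cup B_4$ has color $c$. So every such edge with two free ends belongs to a lost piece.

Let $y\in B_3\cup B_4$ be free. The edge $sy$ belongs to a lost piece, which is big in $\mathcal S$ because $s$ has weight $1$. Since $s$ lies only in the cover of $C_2$, the cover of this piece contains $y$. The free vertices of $B_3\cup B_4$ weigh more than $1$, so $i(s)\ge2$.

A free vertex $x\in A_1$ is not lonely, so it lies in the cover of a lost piece. By Claim \ref{three}, $i(x)=1$ and $i(s)=2$. Let $D_1,D_2$ be the lost pieces containing $s$. Their covers contain all free vertices of $B_3\cup B_4$, and weigh at most $2+O_2$ together. By Claim \ref{free}, some free $x\in A_1$ is in neither cover. So the only lost piece $P$ containing this $x$ differs from $D_1$ and $D_2$.

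For every free $y\in B_3\cup B_4$, the edge $xy$ belongs to $P$. Hence $y$ lies in $P$ and in one of $D_1,D_2$, and $i(y)\ge2$. This contradicts Claim \ref{three} and completes the proof of Theorem \ref{cm}.\q

{\em Proof of Theorem \ref{main}.} The path $P_{2n}$ contains a connected matching with $n$ edges, and $C_{2n}$ contains $P_{2n}$. So $cm^k(n)\le br^k(P_{2n})\le br^k(C_{2n})$. Now apply Theorem \ref{cm}, and Theorem \ref{transfer} with $\gamma=2k-\frac72$.\q

\section{Proofs of Lemmas \ref{count}, \ref{color} and \ref{lower}}\label{sec3}

\subsection{Proof of Lemma \ref{count}}

Consider any $h$-system. Let $t$ be its number of big pieces, and put $\Gamma=\sum(\eps+\ell)$, summed over all pieces. Each vertex lies in $h$ pieces and each colored edge belongs to one, so
\begin{equation}\label{id}
t+\sum\eps=h(\wt X+\wt Y)-\wt X\wt Y+e(H)+EO.
\end{equation}
The right side equals $h^2-(E+\alpha)(E+\beta)+e(H)+EO$. Also $\sum_{\rm big}(a+b)=t-\sum\ell+O$. Hence (S2) and (\ref{cap}) give
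\begin{equation}\label{two}
t+\sum\eps<7h-\tfrac{49}4+e(H),\qquad t-\sum\ell>8h-14-\Lambda,
\end{equation}
and therefore
\begin{equation}\label{gamma}
\Gamma<\tfrac74+e(H)+\Lambda-h.
\end{equation}

We need two more facts, which are also used in the next subsection.

\begin{fact}\label{over}
$\sum_C(\nu(C)-E-\alpha)^+\le\Gamma$.
\end{fact}
{\em Proof of Fact \ref{over}.} The second inequality in (\ref{deg}) remains true if each $\nu$ is replaced by $\min\{\nu^+,E+\alpha\}$. Multiply it by the weight of $y$, sum over $y\in Y$, and use $b\le1$. This gives
$$\sum_C\min\{\nu^+,E+\alpha\}\ge(\wt X-h)\wt Y-e(H).$$
By (S1), every big piece has $\nu^+\le K-1+\ell$, so $\sum_C\nu^+\le h\wt X-t+\sum\ell$. Subtract the former inequality from the latter and use (\ref{id}).\q

\begin{fact}\label{opp}
Let $y\in B_C$ be special. Then every $x\in X$ lies in $C$, or in the cover of an $X$-piece containing $y$.
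\end{fact}
{\em Proof of Fact \ref{opp}.} Since $y$ has weight $1>\theta$, the edge $xy$ is colored and its piece is big. If the cover of this piece contains $y$, the piece is $C$. Otherwise the cover contains $x$, and $w\ge1$.\q

{\em Proof of Lemma \ref{count}.} Call a set $A_C$ or $B_C$ a {\em lonely part} if it contains a lonely vertex. If $A_C$ is one, then $L(C)\ge E+\beta+\frac34$ by (\ref{deg}). Since $\wt Y=2E+\frac72+\beta$, a color has at most two lonely parts on each side.

Let $d_c$ be the number of lonely parts of color $c$ minus one, or $0$ if there are none, and put $d=\sum d_c$. Then $\Lambda\le h+d$, so $\Gamma<2+d$. We will show that $d=0$. Let $\Gamma_c$ be the contribution of color $c$ to $\Gamma$, and suppose that $d_c\ge1$.

{\em Case 1.} Color $c$ has lonely parts on both sides.

By tidiness we may assume that it has a special vertex $y\in B_C$. By Fact \ref{opp}, every lonely vertex of color $c$ in $X$ lies in $A_C$. Hence $d_c\le2$. Also $\mu(C)\ge E-\frac14$ and $z(C)\ge\nu(C)\ge E$, so Fact \ref{piece}(d) gives
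$$\Gamma_c\ge E-\tfrac14\ge\tfrac12(h-3)\ge\tfrac14d_c(h-3).$$
In this case put $u_c=0$.

{\em Case 2.} The lonely parts of color $c$ are on one side, say $A_1,A_2\subseteq X$.

By tidiness we may assume that $A_2$ is a special vertex. Let $\sigma\le\frac14$ be the least value of $d_H$ on a lonely vertex of $A_1$. By (\ref{deg}), the other pieces of color $c$ satisfy
$$\sum L\le\tfrac32+\sigma,\qquad \sum K\ge2E+\tfrac32+\alpha-z_1-z_2.$$
Among these pieces, let $M$ be the largest value of $K$, and let $R=\sum K-M$. Put $u_c=(M-1-E-\alpha)^+$. Then $R\ge h-3-u_c-z_1-z_2$.

The second largest value of $K$ is at most $\min\{M,R\}$, so
$$\sum\min\{L,1\}K\le M+\left(\tfrac12+\sigma\right)R.$$
By Fact \ref{piece}, these pieces contribute at least $\sum(1-L)^+K\ge(\frac12-\sigma)R$ to $\Gamma_c$. By Fact \ref{piece}(d), $\eps_i\ge\min\{E-\frac14,z_i\}$ for $i=1,2$. So either $\Gamma_c\ge E-\frac14$ or $\Gamma_c\ge z_1+z_2+(\frac12-\sigma)R$. Either way,
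\begin{equation}\label{double}
\Gamma_c\ge\left(\tfrac12-\sigma\right)(h-3-u_c).
\end{equation}

\medskip
In both cases $\Gamma_c\ge\frac14(d_c(h-3)-u_c)$. Fact \ref{over}, applied on each side, gives $u_c\le\Gamma$ and $\sum_cu_c\le2\Gamma$. Summing over the colors with $d_c\ge1$, we obtain $\Gamma\ge d(h-3)/6\ge13d/6$. For $d\ge2$ this contradicts $\Gamma<2+d$.

Suppose that $d=1$, so that $\Gamma<3$. Case 1 is then impossible. In Case 2 with $\sigma=0$, inequality (\ref{double}) gives $\Gamma\ge\frac{13}3$, which is also impossible. If $\sigma>0$, then all lonely vertices of $A_1$ are incident with $H$. So $\Lambda\le h+\theta$, and $\Gamma<2$ by (\ref{gamma}) and (S3). But (\ref{double}) gives $\Gamma\ge\frac{13}5$.

Hence $d=0$ and $\Lambda\le h$. Now (\ref{two}) gives $7h-14<t<7h-12$, so $t=7h-13$. It then gives $\sum\eps<\frac34+e(H)$ and $\sum\ell<1-(h-\Lambda)$. In particular $\Lambda>h-1$, so every color has a lonely part. By tidiness, this part is a single special vertex.\q

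\subsection{Proof of Lemma \ref{color}}

{\em Proof of Lemma \ref{color}.} By Lemma \ref{count} and (\ref{gamma}), $\Lambda=h$ and $\Gamma<2$. Let $t_X,t_Y$ be the numbers of $X$-pieces and $Y$-pieces, and let $h_X,h_Y$ be the numbers of special vertices in $X$ and $Y$. Then $(t_X+h_X)+(t_Y+h_Y)\le8h-13$. So we may assume that
$$t_X+h_X\le4h-7<2\wt X.$$
By (\ref{deg}), every special vertex in $X$ lies in the cover of an $X$-piece. If every other vertex of $X$ lay in the covers of two $X$-pieces, we would have $t_X\ge2\wt X-h_X$. Hence some non-special $x\in X$ lies in the cover of at most one $X$-piece.

Let $\tau$ be the sum of $\mu^+$ over the big pieces that have $x$ in their cover and are not $X$-pieces. By Fact \ref{piece}(c), $\tau$ is at most the sum of $\eps$ over these pieces. Thus $\tau+\theta<\frac34+e(H)+\theta\le1$. By (\ref{deg}), $x$ does lie in the cover of an $X$-piece $C_1$, and
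$$\mu_1\ge E+\beta-\theta-\tau>E-1.$$
Let $c$ be the color of $C_1$. The pieces counted in $\tau$ have other colors, which proves (ii).

Let $C_2$ be the piece whose cover contains the special vertex of color $c$. If this vertex were in $Y$, then Fact \ref{opp} would give $C_1=C_2$, and this would be both an $X$-piece and a $Y$-piece. So it is in $X$. It forms the whole of $A_2$, so $C_2\ne C_1$, and $\mu_2\ge E+\beta$. The other pieces of color $c$ therefore satisfy
\begin{equation}\label{rest}
\sum L<\tfrac32+\tau+\theta<\tfrac52.
\end{equation}

We claim that two of these pieces have $K\ge4$. By Fact \ref{piece}, a piece with $K<4$ has $K\le\eps+\ell+4L$. Also $z_i\le\eps_i$ for $i=1,2$, by Fact \ref{piece}(d) and $\eps_i<1$. So if none of the pieces in (\ref{rest}) has $K\ge4$, then $\wt X<2+\Gamma+10<14$. Suppose that exactly one has $K\ge4$. It has $K<E+\alpha+3$ by Fact \ref{over}, and $L>\frac12$ since $(1-L)K\le\Gamma<2$. Then
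$$\wt X<2+\Gamma+(E+\alpha+3)+8<E+\alpha+15.$$
Both bounds contradict $\wt X=2E+\frac72+\alpha$, as $E\ge\frac{25}2$.

Let $C_3,C_4$ be two such pieces. Then (i) holds, and (iii) follows from (\ref{rest}) and $L_3+L_4\ge2-\bar b_3-\bar b_4$.\q

\subsection{Proof of Lemma \ref{lower}}

Consider a $k$-edge-colored complete bipartite graph in which each vertex is called {\em full} or {\em half} and has a {\em label} consisting of one or two colors. Assume that on each side the halves have labels $\{c_1,c_2\},\{c_2,c_3\},\dots,\{c_l,c_1\}$, where $l\ge3$ is odd and the $c_i$ are distinct, and that there are $2k-\frac72-\frac l2$ full vertices. A {\em block} of color $c$ is either a full vertex with $c$ in its label, or the two halves on one side with $c$ in their labels. The graph is a {\em $k$-pattern} if:

\begin{itemize}
\item[(P1)] the color of every edge is in the label of exactly one end (we say that the other end {\em picks} this end);
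\item[(P2)] for each vertex and each color, the vertices that it picks in this color lie in one block of this color.
\end{itemize}

In a pattern, the edges of each monochromatic component are covered by one block. Replace every full vertex by $m$ copies. On each side, replace the halves in order by $\lfloor m/2\rfloor,\lceil m/2\rceil,\dots,\lfloor m/2\rfloor$ copies. Each block now has at most $m$ vertices, and each side has $\lfloor(2k-\frac72)m\rfloor$ vertices. So it suffices to find a $k$-pattern for every $k\ge17$.

Call a pattern {\em extendable} if there are distinct colors $p,q,p',q'$ and halves $g\in X$, $g'\in Y$ with the following properties. First, $X$ has two families of blocks, each using every color at most twice, such that:

\begin{itemize}
\item[(I)] the first covers $X\setminus\{g\}$, does not use $p$, and uses each of $q,q'$ at most once;
\item[(II)] the second covers $X$, uses each of $p,p',q'$ at most once, and includes both blocks containing $g$, whose colors are not $p$ or $q'$.
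\end{itemize}

\noindent Second, the same holds for $Y$ with primed and unprimed symbols exchanged.

\begin{lemma}\label{extend}
If there is an extendable $k$-pattern, then there is a $(k+r)$-pattern for every even $r\ge4$.
\end{lemma}
{\em Proof of Lemma \ref{extend}.} Add new colors $j\in\mathbb Z_r$. Put $(p_j,q_j)=(p,q)$ for odd $j$, and $(p_j,q_j)=(p',q')$ for even $j$. For each $j$ add a {\em level} of four full vertices, with labels
$$s_j:\{j\},\qquad t_j:\{j,p_j\},\qquad u_j:\{j,j-1\},\qquad v_j:\{j,q_j\}.$$
For odd $j$ put $s_j,t_j$ in $X$ and $u_j,v_j$ in $Y$. For even $j$ do the opposite. Color the edges inside levels and between consecutive levels as follows.
$$\begin{array}{l|c}
\mbox{edges}&\mbox{color}\\\hline
s_js_{j-1},\ t_jt_{j-1},\ u_ju_{j-1},\ v_jv_{j-1}&j\\
s_ju_j,\ t_js_{j-1},\ v_ju_{j-1}&j-1\\
t_ju_j,\ t_jv_j,\ s_{j+1}t_j&p_j\\
s_jv_j,\ u_{j+1}v_j&q_j
\end{array}$$
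The edges between two non-consecutive levels $i,j$ form two $4$-cycles. Color each of them alternately with $i$ and $j$. So far (P1) and (P2) hold. The old colors that are not available for further picks are $q_j,p_{j-1}$ at $s_j$; $p_j$ at $t_j$; $p_j,q_{j-1}$ at $u_j$; and $p_j,q_j$ at $v_j$.

We now join the levels to the old vertices of $X$. The old vertices of $Y$ are treated symmetrically.

Let $j$ be even, so that $s_j,t_j\in Y$. Split family (II) into two subfamilies, each with distinct colors and each covering $g$, so that the first avoids $p,q'$ and the second avoids $p'$. Let $s_j$ pick the blocks of the first, and $t_j$ those of the second, in their colors. (If a vertex lies in two blocks of one subfamily, use either color.) Give color $j$ to the remaining edges between $\{s_j,t_j\}$ and the old vertices of $X$. Each old vertex receives at most one such edge, and $g$ receives none.

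Let $j$ be odd, so that $u_j,v_j\in Y$. Split family (I) into two subfamilies with distinct colors, the first avoiding $p,q'$ and the second avoiding $p,q$. Let $u_j$ and $v_j$, respectively, pick their blocks, omitting $g$. Give $gu_j$ the color $j-1$, which is still unused at $g$. Give color $j$ to the remaining edges between $\{u_j,v_j\}$ and the old vertices of $X$. Again each old vertex receives at most one edge of color $j$.

Conditions (P1) and (P2) hold, and each side has gained $2r$ full vertices.\q

{\em Proof of Lemma \ref{lower}.} By Lemma \ref{extend}, it is enough to give extendable patterns with $13$ and $14$ colors. Both have $21$ full vertices on each side.

\medskip
{\em Case 1.} $13$ colors.

The colors are $0,1,\dots,9,A,B,C$, and vertices are named by their labels. The pattern is invariant under $\pi=(123)(456)(789)(ABC)$, which acts on both vertices and colors. The side $X$ consists of the eight rows below and their images under $\pi$ and $\pi^2$. The side $Y$ consists of the $24$ columns. The halves are $23,13,12$ and $56,46,45$.

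\begin{center}\footnotesize\setlength{\tabcolsep}{2pt}
\begin{tabular}{c|ccc|ccc|ccc|ccc|ccc|ccc|ccc|ccc}
 &4&5&6&47&58&69&A&B&C&8A&9B&7C&70&80&90&18&29&37&1B&2C&3A&56&46&45\\\hline
1 &1&5&6&1&1&1&A&1&C&1&9&1&7&0&1&8&1&1&B&2&3&1&4&4\\
1A&4&5&1&7&A&9&1&B&C&8&A&A&A&1&0&A&2&A&A&1&3&6&6&A\\
7 &7&7&6&4&8&9&A&B&7&7&7&C&0&7&7&7&7&3&1&2&7&5&7&5\\
7B&4&5&B&B&7&7&7&7&B&A&9&C&B&8&0&1&2&B&7&7&3&6&6&7\\
A0&A&5&0&A&0&6&0&B&A&8&0&C&7&A&9&0&2&3&1&A&0&0&4&4\\
4B&B&5&6&7&8&4&A&4&C&4&9&4&0&4&4&1&2&3&4&4&4&4&B&B\\
48&8&4&4&7&4&6&4&B&4&A&4&C&4&0&9&4&4&4&1&2&3&5&8&5\\
23&3&5&2&4&8&6&2&3&C&3&B&2&0&2&3&1&9&7&2&3&A&2&3&2
\end{tabular}
\end{center}

Condition (P1), and (P2) for the rows, can be read from the table. The colors at the first column of a triple are obtained by applying $1,\pi^{-1},\pi^{-2}$ to the three entries of that triple in every row. This gives the following picks, listed in the order of the rows, where a star marks a pair of halves. No color is repeated in any list, so (P2) holds.
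$$\begin{array}{r|l@{\qquad}r|l}
4&1\,2\,7\,9\,C\,A\,0\,B\,8\,6\,5\,3^*&70&2\,A\,3\,9\,8\,B\,C\,6\,5\,4\,1^*\\
47&1\,3\,2\,C\,B\,9\,8\,A\,0\,5\,6&18&3\,2\,A\,B\,7\,9\,C\,0\,4\,6\,5\\
A&3\,1\,8\,7\,9\,C\,0\,B\,6\,4\,5\,2^*&1B&A\,3\,8\,7\,9\,C\,0\,4\,6\,5\,2^*\\
8A&1\,2\,C\,B\,7\,9\,0\,4\,5\,6\,3^*&56&1\,B\,9\,8\,0\,4\,A\,C\,7\,2^*\,3
\end{array}$$

Take $(p,q,p',q')=(4,3,1,6)$, $g=23$ and $g'=56$. For $X$, family (I) consists of the pair of halves of color $1$, the vertices $1,2,3,7,8,9$, and the following vertices in the underlined colors:
$$1\ul A,\ \ul2B,\ 3\ul C,\ \ul7B,\ 8\ul C,\ \ul9A,\ A\ul0,\ \ul B0,\ C\ul0,\ 4\ul B,\ \ul5C,\ 6\ul A,\ 4\ul8,\ \ul59,\ \ul67.$$
For family (II), use instead the pairs of halves of colors $2$ and $3$, and change $\ul2B$, $4\ul B$ to $2\ul B$, $\ul4B$. The permutation $(14)(25)(36)(7A)(8B)(9C)$ maps the labels of $X$ to those of $Y$ and exchanges primed and unprimed symbols. It therefore gives the two families for $Y$.

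\medskip
{\em Case 2.} $14$ colors.

The colors are $i$ and $\bar i$ for $i\in\mathbb Z_7$. The vertices and their labels are as follows, where $x^4_i$ and $y^4_i$ are the halves.
$$\begin{array}{llll}
x^1_i:\{i\},&x^2_i:\{i,\overline{i+4}\},&x^3_i:\{\bar i,\overline{i+3}\},&x^4_i:\{i,i+1\},\\[2pt]
y^1_i:\{\bar i\},&y^2_i:\{\bar i,i+2\},&y^3_i:\{i,i+2\},&y^4_i:\{\bar i,\overline{i+2}\}.
\end{array}$$
The pattern is invariant under adding $1$ to all subscripts and colors. Each cell below lists the colors from the given vertex to $y^b_0,\dots,y^b_6$.
$$\begin{array}{c|c|c|c|c}
&y^1&y^2&y^3&y^4\\\hline
x^1_0&0\,\bar1\,0\,0\,\bar4\,0\,\bar6&0\,0\,\bar2\,0\,6\,\bar5\,0&2\,0\,4\,3\,0\,5\,1&\bar0\,\bar3\,0\,\bar3\,0\,\bar0\,0\\
x^2_0&\bar0\,\bar1\,\bar4\,\bar3\,0\,\bar4\,\bar4&\bar4\,\bar4\,\bar4\,\bar4\,6\,\bar4\,\bar4&2\,1\,0\,3\,4\,5\,0&\bar2\,0\,\bar2\,\bar5\,\bar6\,\bar5\,\bar6\\
x^3_0&\bar3\,\bar1\,\bar3\,\bar0\,\bar4\,\bar5\,\bar6&2\,3\,4\,5\,6\,0\,1&\bar0\,\bar0\,\bar0\,\bar0\,\bar0\,\bar0\,\bar0&\bar2\,\bar0\,\bar2\,\bar0\,\bar0\,\bar3\,\bar0\\
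x^4_0&1\,0\,1\,\bar3\,\bar4\,\bar5\,0&\bar0\,\bar1\,0\,1\,0\,1\,\bar6&2\,3\,4\,0\,1\,5\,6&0\,1\,\bar2\,0\,1\,0\,1
\end{array}$$
Again (P1), and (P2) for the rows, can be read from the table. Subtracting $j$ from the entry at $y^b_j$ gives the colors at $y^b_0$. The resulting picks satisfy (P2):
$$\begin{array}{c|l@{\qquad}c|l}
y^1_0&0\,5\,4\,2\,\bar2\,3\,\bar6\,\bar5\,\bar3\,\bar1\,\bar4\,1^*\,6^*&y^3_0&6\,3\,5\,1\,\bar0\,\bar6\,\bar5\,\bar4\,\bar3\,\bar2\,\bar1\,4^*\\
y^2_0&0\,6\,4\,1\,\bar4\,\bar3\,\bar2\,\bar1\,\bar6\,\bar5\,5^*\,3^*&y^4_0&5\,3\,1\,6\,\bar6\,\bar4\,\bar3\,\bar5\,\bar1\,0^*\,4^*\,2^*
\end{array}$$

Take $(p,q,p',q')=(\bar4,5,2,\bar2)$, $g=x^4_0$ and $g'=y^4_0$. Each family contains the seven vertices with one-color labels on its side. Its other blocks have the following colors, with subscripts running from $0$ to $6$.
$$\begin{array}{l|c|c|c}
&x^2\mbox{ or }y^2&x^3\mbox{ or }y^3&\mbox{pairs of halves}\\\hline
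X\ \mbox{(I)}&0\,1\,\bar6\,3\,\bar1\,\bar2\,\bar3&\bar0\,\bar1\,\bar5\,\bar3\,\bar0\,\bar5\,\bar6&2,4,6\\
X\ \mbox{(II)}&\bar4\,\bar5\,\bar6\,\bar0\,4\,\bar2\,6&\bar3\,\bar1\,\bar5\,\bar3\,\bar0\,\bar1\,\bar6&0,1,3,5\\
Y\ \mbox{(I)}&\bar0\,3\,4\,\bar3\,6\,0\,\bar6&0\,1\,4\,3\,6\,5\,1&\bar1,\bar4,\bar5\\
Y\ \mbox{(II)}&2\,\bar1\,4\,5\,6\,\bar5\,1&0\,3\,4\,3\,6\,0\,1&\bar0,\bar2,\bar3,\bar6
\end{array}$$
Counting the colors in each line verifies (I) and (II). So both patterns are extendable, and the lemma follows.\q

\bigskip

{\bf Remarks.} Conjecture \ref{conj} remains open for $5\le k\le16$. The two patterns above give its lower bound for $k=13$ and $k=14$ as well. The threshold $17$ comes from the estimates in Section \ref{sec3} and from the sizes of these patterns, and we do not claim that it is best possible. For cycles our result is asymptotic: the term $o(n)$ enters only through Theorem \ref{transfer}, and we do not determine it. It would be interesting to know whether the lower bound in Theorem \ref{main} is the exact value of $br^k(P_{2n})$ for large $n$.

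\end{document}
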